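\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newcommand\hr{\mathbb R}
\newcommand\hc{\mathbb C}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fn{\mathfrak n}
\newcommand\fs{\mathfrak s}
\newcommand\fk{\mathfrak k}
\newcommand\fa{\mathfrak a}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathrm d}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\res{Res}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\diag{diag}

\begin{document}

\title{Classical and quantum integrability of the finite dimensional
Hamiltonian systems related to Lax pair with symplectic and finite
symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
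\maketitle

\begin{abstract}
The nonlinear constraint of a 1+1 dimensional Lax pair with a symplectic
symmetry and a finite group of further symmetries gives a Hamiltonian
system on $\hr^{2n\times r}$. Zhou proved its Liouville integrability when
the leading matrix is diagonalizable and satisfies an independence
condition, the spectral parameters are non-zero with distinct squares, and
the group is Abelian up to sign. We remove all these assumptions: there are
always $nr$ independent real polynomial integrals in involution. Moreover,
they are the classical limits of commuting differential operators with
polynomial coefficients, so the system is always quantum integrable as
well. The proof introduces auxiliary eigenfunctions which decouple in a
limit, and shows that decoupled variables can be cancelled from an
integrable system. Three examples are given.
\end{abstract}

\section{Introduction}

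The nonlinearization of a Lax pair \cite{Cao,MaStrampp} expresses the
potentials through finitely many eigenfunctions. The linear system then
becomes a finite dimensional Hamiltonian system whose solutions give
solutions of the original PDE. The involution of its conserved integrals
usually follows from an $r$ matrix. The harder part of Liouville
integrability is to find enough independent ones.

Zhou \cite{Zhou} treated in a unified way the $2n\times2n$ Lax pairs with a
symplectic symmetry and cyclic symmetries. His main theorem gives Liouville
integrability under the following assumptions. The leading matrix $K$ of
the Lax matrix is diagonalizable. There are commuting matrices
$\theta_1,\dots,\theta_n$, of a prescribed kind taken from the symmetry
group, such that the $\theta_jK^{2j-1}$ are linearly independent. The
parameters $\lambda_1,\dots,\lambda_r$ are real and non-zero, with distinct
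squares. Finally, the group is Abelian up to sign. These assumptions
exclude the matrix AKNS system, where $K$ has multiple eigenvalues, and
all the reductions in which $K$ is forced to be nilpotent. In many such
cases the spectral invariants of the Lax matrix are too few.

These systems are rank $r$ perturbations in the sense of \cite{AHP,AHH},
where integrability is proved under genericity conditions on the spectral
curve. The Neumann systems on Stiefel varieties \cite{FJ} are a degenerate
case which has been studied separately. The systems can also be regarded as
cyclotomic Gaudin models \cite{Skrypnyk} whose residues have small rank.
For these models, Vicedo and Young \cite{VY1,VY2} constructed commuting
quantum Hamiltonians for any $K$, without deciding whether there are enough
of them. Completeness results are known for the model without cyclic
symmetry and with generic parameters \cite{Rybnikov}, for singular argument
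shifts in types $A$ and $C$ \cite{MY}, for generic orbits of periodically
graded Lie algebras under a condition on the index \cite{PY}, and for the
parahoric Hitchin system \cite{BKV}. To our knowledge, no earlier result
covers a cyclic symmetry together with an arbitrary $K$ and singular
residues, even classically. Quantization is a further question, since in
general there are obstructions to it \cite{GvS}.

Here we prove that no assumption is needed. The symmetry group may be any
finite group which acts on the spectral parameter by rotations and is
compatible with complex conjugation. The matrix $K$ may have any Jordan
type. The parameters $\lambda_\sigma$ may vanish, coincide, occur in
complex conjugate pairs or form Jordan blocks. In every case there are $nr$
commuting differential operators with polynomial coefficients which commute
with the quantized spectral invariants and whose classical limits are
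independent real polynomials (Theorem~\ref{thm:main}). If $K$ is
diagonalizable and the $\lambda_\sigma$ are generic, these polynomials are
given explicitly (Theorem~\ref{thm:diag}).

A general $K$ is obtained from $K=0$ by adding eigenfunctions and sending
their parameters to infinity. Limits of commutative algebras, and the
production of a constant term from a distant pole, are known devices
\cite{Vinberg,Rybnikov,CFR}. They give integrability only on the enlarged
phase space. The main new step is Lemma~\ref{lemma:cancel}, which removes
the added variables while keeping the integrals polynomial, real and
quantized.

Section~\ref{sect:L} introduces the Lax matrix, and Section~\ref{sect:NC}
derives the nonlinear constraint. The spectral invariants are quantized in
Section~\ref{sect:Q}. Section~\ref{sect:diag} treats diagonalizable $K$,
and Section~\ref{sect:general} proves the general theorem. Examples are
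given in Section~\ref{sect:egs}.

\section{Notations and the Lax matrix with symmetries}\label{sect:L}

Fix a real invertible antisymmetric $2n\times2n$ matrix $W$, and let $\fg$
be the Lie algebra of the complex matrices $X$ with $X^TW+WX=0$. Let $G_0$
be a finite group of complex matrices $g$ with $g^TWg=W$, and let
$\omega:G_0\to S^1$ be a homomorphism. We only require the reality
condition
\begin{equation}\label{eq:real}
 \bar g\in G_0,\qquad \omega(\bar g)=\overline{\omega(g)}\qquad(g\in G_0).
\end{equation}
Write $G_1=\ker\omega$, $m=|G_0|/|G_1|$, $\zeta=e^{2\pi i/m}$ and
\[
 \fh_k=\{X\in\fg\mid gXg^{-1}=\omega(g)^kX\text{ for all }g\in G_0\},
 \qquad \fh=\fh_0\oplus\dots\oplus\fh_{m-1}.
\]
Then $\fh$ is the centralizer of $G_1$ in $\fg$. It is reductive, and the
form $\tr(XY)$ is non-degenerate on it. Let $\vartheta$ be the automorphism
of $\fh$ which equals $\zeta^k$ on $\fh_k$. By (\ref{eq:real}), each
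$\fh_k$ is stable under complex conjugation. The set of its real matrices
is denoted by $\cD_k$.

Let $E$ be an $r\times r$ diagonal matrix with diagonal entries $\pm1$, and
let $\Lambda$ be a real matrix such that $\Lambda E$ is symmetric. Then
$\varphi(\Lambda)E$ is symmetric for every rational function $\varphi$
which is regular at the eigenvalues of $\Lambda$. The phase space consists
of the matrices $\Psi=(\phi_{j\sigma})\in\hr^{2n\times r}$, with the
Poisson bracket
\[
 \{\phi_{j\sigma},\phi_{k\tau}\}=(W^{-1})_{jk}E_{\sigma\tau}.
\]
For $K\in\cD_1$, the Lax matrix is
\begin{equation}\label{eq:L}
 L(\lambda)=K+\frac1{|G_0|}\sum_{g\in G_0}
 g\Psi\bigl(\lambda-\omega(g)\Lambda\bigr)^{-1}E\Psi^TWg^{-1}.
\end{equation}

\begin{lemma}\label{lemma:sym}
$L(\lambda)\in\fh$, $\overline{L(\lambda)}=L(\bar\lambda)$, and
$gL(\lambda)g^{-1}=\omega(g)L(\omega(g)\lambda)$ for $g\in G_0$.
\end{lemma}

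\begin{proof}
Since $Wg^{-1}=g^TW$, each term of the sum is a symmetric matrix times $W$,
so it lies in $\fg$. The two identities follow by changing the summation
variable, using (\ref{eq:real}) and $K\in\cD_1$. The second one, for
$g\in G_1$, gives $L(\lambda)\in\fh$.
\end{proof}

Choose homogeneous generators $P_1,\dots,P_l$ of the algebra of invariant
polynomials on $\fh$ which are real, that is,
$P_i(\bar X)=\overline{P_i(X)}$. A \emph{spectral invariant} is a
polynomial in the coefficients of the expansions of the $P_i(L(\lambda))$
at $\lambda=\infty$. These coefficients span the same space as the values
$P_i(L(u))$, when $u$ runs over any infinite set of regular points.

\begin{remark}\label{rem:Zhou}
In \cite{Zhou}, $E=I$, $\Lambda=\diag(\lambda_1,\dots,\lambda_r)$,
$\bar g=\pm g^{-1}$ and $\omega(\pm I)=1$. After adding $-I$ to the group,
(\ref{eq:real}) holds, and the Lax matrix there is a constant multiple of
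(\ref{eq:L}) with $K$ rescaled. The matrices $\theta$ there are multiples
of elements of $G_1$, so $\tr(\theta X^k)$ is an invariant polynomial on
$\fh$. Hence all the polynomial Hamiltonian functions and conserved
integrals of \cite{Zhou} are spectral invariants.
\end{remark}

\section{Hamiltonian functions and nonlinear constraint}\label{sect:NC}

For $X\in\fg$ and $\varphi$ as above, put
\[
 q_{X\varphi}=\tfrac12\tr\bigl(\Psi^TWX\Psi\varphi(\Lambda)E\bigr).
\]
By linearity this defines $q_f$ for each $\fg$-valued rational function $f$
which is regular at the eigenvalues of $\Lambda$.

Let $\fn$ be the Lie algebra of the $\fh$-valued rational functions $f$
which are regular at $0$, vanish at $\infty$, and satisfy
$f(\zeta\lambda)=\vartheta f(\lambda)$. For $u\ne0$, let $\fn_u\subset\fn$
consist of those whose poles are among the points $\zeta^ju$. The map
$(\tau_uf)(\lambda)=f(\lambda/u)$ is an isomorphism from $\fn_1$ to
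$\fn_u$. For $X\in\fh$, define
\begin{equation}\label{eq:fX}
 f_X(\lambda)=\frac1m\sum_{j=0}^{m-1}\frac{\vartheta^{-j}X}{1-\zeta^j\lambda}
 \in\fn_1.
\end{equation}
We call $u$ \emph{admissible} if $u\ne0$ and $u^m$ is not an eigenvalue of
$\Lambda^m$. For $f\in\fn$ regular at the eigenvalues of $\Lambda$, let
\begin{equation}\label{eq:rho}
 \rho(f)=q_f-\tfrac12\lim_{\lambda\to\infty}\lambda\tr\bigl(Kf(\lambda)\bigr).
\end{equation}

\begin{lemma}\label{lemma:q}
(i) $\{\Psi,q_{X\varphi}\}=X\Psi\varphi(\Lambda)$ and
$\{q_f,q_{f'}\}=q_{[f,f']}$.

(ii) $\{\rho(f),\rho(f')\}=\rho([f,f'])$.

(iii) $\rho(\tau_uf_X)=\frac u2\tr(XL(u))$ for admissible $u$.
\end{lemma}

\begin{proof}
Both $WX$ and $\varphi(\Lambda)E$ are symmetric, so
$\partial q_{X\varphi}/\partial\Psi=WX\Psi\varphi(\Lambda)E$. This gives
the first formula. It follows that
\[
 \{q_{X\varphi},q_{X'\varphi'}\}
 =\tr\bigl(\Psi^TWXX'\Psi(\varphi\varphi')(\Lambda)E\bigr).
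\]
Only the symmetric part $\frac12W[X,X']$ of $WXX'$ contributes, which
proves (i). Part (ii) holds because $[f,f']=O(\lambda^{-2})$. For (iii),
substitute
\[
 \tau_uf_X=\frac u{|G_0|}\sum_{g\in G_0}\frac{g^{-1}Xg}{u-\omega(g)\lambda}
\]
in (\ref{eq:rho}) and use $\tr(Kg^{-1}Xg)=\omega(g)\tr(KX)$.
\end{proof}

Let $\nabla P:\fh\to\fh$ be the gradient of $P$ with respect to $\tr(XY)$.
For a Laurent series at infinity, $\res$ denotes the coefficient of
$\lambda^{-1}$.

\begin{theorem}\label{thm:Ham}
Let $P$ be a real invariant polynomial on $\fh$ and $p\ge0$. Expand
$\nabla P(L(\lambda))=\sum_{j\ge0}M_j\lambda^{-j}$, and let $U_j$ be the
component of $M_j$ in $\fh_{p-j}$. Then $U_j\in\cD_{p-j}$, and the
Hamiltonian system of $H=\frac12\res\lambda^pP(L(\lambda))$ is
\begin{equation}\label{eq:ODE}
 \Psi_x=\sum_{j=0}^pU_j\Psi\Lambda^{p-j}.
\end{equation}
\end{theorem}

\begin{proof}
The $M_j$ are real by Lemma~\ref{lemma:sym}, hence so are the $U_j$. By
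Lemma~\ref{lemma:q}, for constant $X\in\fh$,
\[
 \{\Psi,\tfrac12\tr(XL(\lambda))\}
 =\frac1{|G_0|}\sum_{g}g^{-1}Xg\Psi(\lambda-\omega(g)\Lambda)^{-1}.
\]
By the chain rule, $\{\Psi,H\}$ is the residue of the right hand side at
$X=\lambda^p\nabla P(L(\lambda))$. This is (\ref{eq:ODE}), because
$U_j=|G_0|^{-1}\sum_g\omega(g)^{p-j}g^{-1}M_jg$.
\end{proof}

For diagonal $\Lambda$, (\ref{eq:ODE}) says that the $\sigma$-th column of
$\Psi$ solves $\Phi_x=U(\lambda_\sigma)\Phi$ under the constraint
$U(\lambda)=\sum_jU_j\lambda^{p-j}$. This contains the constrained systems
of \cite{Zhou}.

\section{Commuting operators}\label{sect:Q}

Let $\cW$ be the associative $\hc[\hbar]$-algebra generated by the
$\phi_{j\sigma}$ with the relations
$[\phi_{j\sigma},\phi_{k\tau}]=\hbar\{\phi_{j\sigma},\phi_{k\tau}\}$. In
linear Darboux coordinates it is generated by $y_a$ and
$\eta_a=-\hbar\,\partial/\partial y_a$ $(a=1,\dots,nr)$, so its elements
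are differential operators with polynomial coefficients. It has no zero
divisors.

We identify $\cW$ with the space of polynomials in $\Psi$ and $\hbar$ by
symmetric ordering. The \emph{classical limit} of an element is its value
at $\hbar=0$. Commuting elements have classical limits in involution. If
$q$ is a polynomial in $\Psi$ of degree at most two, then
$[q,A]=\hbar\{q,A\}$ for all $A\in\cW$. Put $\deg\phi_{j\sigma}=1$ and
$\deg\hbar=2$, and let $\cW_k$ be the finite dimensional space of the
elements of degree at most $k$. Affine symplectic transformations act by
automorphisms which preserve each $\cW_k$. An element is \emph{real} if its
coefficients are real, and a subspace is real if it is spanned by real
elements.

We use the theorem of Feigin and Frenkel \cite{FF} in the following form
(see also \cite[Section~3]{Rybnikov}). For a reductive Lie algebra $\fh$,
let $\kappa_c$ be $-\frac12$ times its Killing form. Extend $\fh((t))$
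centrally by the cocycle $\res_{t=0}\kappa_c(\dd f,f')$. Let $\mathbb V$ be
the module induced from a vector $|0\rangle$ which is killed by $\fh[[t]]$
and on which the central element acts as $1$. Then for each invariant
$P\in S^k(\fh)$ there is a vector $S_P\in\mathbb V$ of
Poincar\'e--Birkhoff--Witt (PBW) degree $k$ which is killed by $\fh[[t]]$,
and whose symbol is the image of $P$ under $X\mapsto Xt^{-1}$. The centre
of $\fh$ causes no difficulty, since $\kappa_c$ vanishes on it.

The next lemma is a form of the construction in \cite{FFR,VY1,VY2}. We
prove it because we need the reductive case and the real structure. In the
lemma, $\fh$ is any complex reductive Lie algebra with a conjugation, and
$\vartheta$ is an automorphism with $\vartheta^m=1$ and
$\overline{\vartheta X}=\vartheta^{-1}\bar X$. The objects $\fn$, $\fn_u$,
$\tau_u$ and $f_X$ are defined as before, and $\fn_1$ has the conjugation
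$\bar f(\lambda)=\overline{f(\bar\lambda)}$.

\begin{lemma}\label{lemma:T}
To each real invariant $P\in S^k(\fh)$ one can assign a real element $T_P$
of degree $k$ in the enveloping algebra $U(\fn_1)$, so that

(i) the symbol of $T_P$ is the image of $P$ under $X\mapsto f_X$;

(ii) $T_P$ is invariant under the fixed subalgebra $\fh_0$ of $\vartheta$;

(iii) $[\tau_uT_P,\tau_vT_{P'}]=0$ whenever $u^m\ne v^m$.
\end{lemma}

\begin{proof}
Attach to each $u\ne0$ a copy $\mathbb V_u$ of $\mathbb V$, with
$t=\lambda/u-1$. An element of $\fn_u+\fn_v$ is determined by its principal
parts at $u$ and $v$, and these can be prescribed freely. So expansion at
$u$ and $v$ identifies the Lie algebra $\fn_u+\fn_v$ with a complement of
$\fh[[t]]\oplus\fh[[t]]$ in $\fh((t))\oplus\fh((t))$. For
$f,f'\in\fn_u+\fn_v$, the form $\kappa_c(\dd f,f')$ is invariant under
$\lambda\mapsto\zeta\lambda$ and has poles only on the orbits of $u$ and
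$v$. Hence its residues at $u$ and $v$ add up to zero. Therefore
$\fn_u+\fn_v$ acts on $\mathbb V_u\otimes\mathbb V_v$, and by the PBW
theorem this module is freely generated by $|0\rangle\otimes|0\rangle$. In
the same way $\mathbb V_1$ is freely generated by $|0\rangle$ over
$U(\fn_1)$, compatibly with the PBW filtrations.

Define $T_P$ by $T_P|0\rangle=(-m)^{-k}S_P$. Since the principal part of
$f_X$ at $1$ is $-Xt^{-1}/m$, (i) holds. We have $\bar f_X=f_{\bar X}$, and
conjugation preserves the vectors killed by $\fh[[t]]$. So we may replace
$S_P$ by its real part, which makes $T_P$ real. For $X\in\fh_0$ we have
$[X,T_P]|0\rangle=0$, and this gives (ii).

The elements of $\fn_u$ are regular at $v$, so they kill both $|0\rangle$
and $S_{P'}$ in $\mathbb V_v$. The same holds with $u$ and $v$ exchanged.
Thus both products of $\tau_uT_P$ and $\tau_vT_{P'}$ send
$|0\rangle\otimes|0\rangle$ to $T_P|0\rangle\otimes T_{P'}|0\rangle$.
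Freeness gives (iii).
\end{proof}

We return to the algebra $\fh$ of Section~\ref{sect:L}, and identify
polynomials on $\fh$ with $S(\fh)$ by the trace form. By
Lemma~\ref{lemma:q}, $\pi(f)=\rho(f)/\hbar$ is a Lie algebra homomorphism
into $\cW[\hbar^{-1}]$. For $k_i=\deg P_i$ and admissible $u$, define
\begin{equation}\label{eq:Phat}
 \hat P_i(u)=(2\hbar/u)^{k_i}\,\pi(\tau_uT_{P_i}).
\end{equation}

\begin{theorem}\label{thm:comm}
$\hat P_i(u)$ lies in $\cW_{2k_i}$, depends rationally on $u$, is real for
real $u$, and has the classical limit $P_i(L(u))$. All the $\hat P_i(u)$
commute with each other.
\end{theorem}

\begin{proof}
A monomial of degree $j$ in $T_{P_i}$ contributes a multiple of
$\hbar^{k_i-j}$ times a product of $j$ factors $\rho(\tau_uf)$. These
factors lie in $\cW_2$ and are rational in $u$. Only $j=k_i$ survives at
$\hbar=0$, and it gives $P_i(L(u))$ by Lemma~\ref{lemma:T}(i) and
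Lemma~\ref{lemma:q}(iii). Reality follows from
$\overline{\rho(f)}=\rho(\bar f)$. The relation
$[\hat P_i(u),\hat P_j(v)]=0$ holds for $u^m\ne v^m$ by
Lemma~\ref{lemma:T}(iii), and then for all admissible $u,v$ by rationality.
\end{proof}

\section{Independence of conserved integrals for diagonalizable $K$}
\label{sect:diag}

We call $\Lambda$ \emph{generic} if $\Lambda^m$ has $r$ distinct non-zero
eigenvalues. In this section $\Lambda$ is generic, $K$ is diagonalizable
over $\hc$, and $\Psi$ is allowed to be complex. The case $K=0$ is
included.

Let $\fk=\{X\in\fh_0\mid[X,K]=0\}$. It is the fixed subalgebra of $G_0$ in
the centralizer of $K$, so it is reductive. Let $\fa\subset\fg$ be the span
of the matrices $g-g^{-1}$ with $g\in G_1$. In the regular representation
of $G_1$, the real span of the $g-g^{-1}$ is a Lie algebra of real
antisymmetric matrices. Its complexification maps onto $\fa$, so $\fa$ is
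reductive too. It commutes with $\fh$. Define
\[
 \fs=\operatorname{span}\{q_X,\ q_{Y\varphi}\mid X\in\fk,\ Y\in\fa,\
 \varphi\in\hc[\lambda]\}.
\]
By Lemma~\ref{lemma:q}, $\fs$ is a Lie algebra under the Poisson bracket.
It is a quotient of $\fk\oplus\fa^{\oplus r}$, hence reductive, and it is a
real subspace of $\cW_2$. Moreover,
\begin{equation}\label{eq:scomm}
 [\fs,\hat P_i(u)]=0.
\end{equation}
Indeed, $q_{Y\varphi}$ commutes with every $\rho(f)$. For $X\in\fk$ we have
$\{q_X,\rho(f)\}=\rho([X,f])$, since $\tr(K[X,f])=0$, and
Lemma~\ref{lemma:T}(ii) applies.

We shall show that the common level sets of $\fs$ and the spectral
invariants are isotropic. The argument is an elementary version of the use
of invariant flags in \cite[Section~3.3]{CG} and \cite{Ginzburg}.

Let $F\supset\hc$ be a field with commuting $\hc$-linear derivations
$\partial_1,\dots,\partial_s$, and put $\dd=\sum_i\dd z_i\,\partial_i$ with
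formal anticommuting symbols $\dd z_i$. Call a square matrix $X$ over $F$
\emph{isospectral} if its eigenvalues lie in $F$ and are killed by $\dd$.
For such $X$, choose $g$ with $g^{-1}Xg$ upper triangular, and define the
two-form
\[
 \beta(X)=\dd\tr(X\,\dd g\,g^{-1}).
\]

\begin{lemma}\label{lemma:beta}
(i) $\beta(X)$ does not depend on $g$.

(ii) $\beta(hXh^{-1})=\beta(X)+\dd\tr(Xh^{-1}\dd h)$ for invertible $h$.

(iii) $\beta(X)=0$ if the entries of $X$ lie in $\hc$, and
$\beta(cX+c'I)=c\beta(X)$ if $\dd c=\dd c'=0$. For a block triangular
matrix, $\beta$ is the sum of its values on the diagonal blocks.

(iv) If $A$, $B$ are rectangular and $BA$ is isospectral, then
$\beta(AB)=\beta(BA)+\tr(\dd B\wedge\dd A)$.
\end{lemma}

\begin{proof}
Replacing $g$ by $gb$, with $b$ upper triangular, adds
$\sum_i\nu_i\,\dd b_{ii}/b_{ii}$ to $\tr(X\,\dd g\,g^{-1})$. Here the
$\nu_i$ are the eigenvalues of $X$, so the added form is closed. If $g'$ is
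another choice, the Bruhat decomposition gives $g^{-1}g'=b\Pi b'$, where
$b,b'$ are upper triangular and $\Pi$ is a permutation matrix. After
replacing $g$ by $gb$ and $g'$ by $g'b'^{-1}$, we have $g'=g\Pi$, so
$\dd g'\,g'^{-1}=\dd g\,g^{-1}$. This proves (i).

For (ii), triangularize $hXh^{-1}$ by $hg$. For (iii), take $g$ constant in
the first statement, and note in the second that $\tr(\dd g\,g^{-1})$ is
closed. In the third, take $g$ block diagonal, after reversing the order of
the blocks if necessary. Finally, (iv) follows from (ii), (iii) and
\[
 \begin{pmatrix}AB&0\\B&0\end{pmatrix}
 =\begin{pmatrix}I&A\\0&I\end{pmatrix}
 \begin{pmatrix}0&0\\B&BA\end{pmatrix}
 \begin{pmatrix}I&A\\0&I\end{pmatrix}^{-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:iso}
Let $Z\subset\hc^{2n\times r}$ be an irreducible subvariety on which the
spectral invariants and the elements of $\fs$ are constant. Then the
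symplectic form vanishes on the smooth part of $Z$.
\end{lemma}

\begin{proof}
Since $\Lambda$ has distinct eigenvalues and $\Lambda E$ is symmetric,
there is a complex matrix $C$ with
$\Lambda=C\diag(\lambda_1,\dots,\lambda_r)C^{-1}$ and $E=CC^T$. Let
$\Phi_\sigma$ be the columns of $\Psi C$. The symplectic form is a constant
multiple of $\sum_\sigma\dd\Phi_\sigma^T\wedge W\dd\Phi_\sigma$. We have
$L=K+\sum_aX_a/(\lambda-a)$, where $a$ runs over the $mr$ distinct numbers
$\zeta^j\lambda_\sigma$ and
\[
 X_{\zeta^j\lambda_\sigma}=\frac1{|G_0|}\sum_{\omega(g)=\zeta^j}
 g\Phi_\sigma\Phi_\sigma^Tg^TW.
\]

Let $F_0$ be an algebraic closure of $\hc(Z)$, with a transcendence basis
$z_1,\dots,z_s$ and the derivations $\partial_i=\partial/\partial z_i$. On
$Z$, the characteristic polynomial of $L$ has coefficients in
$\hc(\lambda)$. Its splitting field is the function field of a smooth
projective curve $\Gamma$ which covers the $\lambda$-sphere. Let
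$F=F_0(\Gamma)$, and extend the $\partial_i$ by zero on $\hc(\Gamma)$. Then
$L$ is isospectral over $F$. Each coefficient of $\beta(L)$, multiplied by
the differential $d\lambda$ on the curve, is a rational one-form on
$\Gamma$ over $F_0$. We compute the residues of these forms.

Let $\cO$ be the local ring at a point $w\in\Gamma(F_0)$. It is a discrete
valuation ring which is preserved by the $\partial_i$. Every invertible
matrix over $F$ is the product of an invertible matrix over $\cO$ and an
upper triangular matrix. So an isospectral matrix $Y$ over $\cO$ can be
triangularized by an invertible matrix over $\cO$, and $\beta(Y)$ is
regular at $w$. If $w\in\Gamma(\hc)$, then evaluation at $w$ commutes with
$\dd$, and hence
\begin{equation}\label{eq:eval}
 \beta(Y)(w)=\beta(Y(w)).
\end{equation}
For $w\in\Gamma(\hc)$, the same statements hold over the completion of
$\cO$.

It follows that there is no residue at the points where $\lambda$ is finite
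and different from every $a$. At a point $w$ over $a$, apply
(\ref{eq:eval}) to $(\lambda-a)L$. The residue is $e_w\beta(X_a)$, where
$e_w$ is the ramification index.

Now let $w$ lie over $\infty$. Write
$L=K+\lambda^{-1}\mu+O(\lambda^{-2})$, where $\mu\in\fh_0$. Let $\mu'$ be
the projection of $\mu$ to $\ker\ad K$ along the image of $\ad K$. This
projection preserves $\fg$ and commutes with $G_0$, so $\mu'\in\fk$. For
$X\in\fk$ we have $\tr(X\mu')=\tr(X\mu)=2q_X$, and the trace form is
non-degenerate on $\fk$. Thus $\mu'$ is constant on $Z$. Since $\ad K$ is
invertible on its image, one finds recursively a formal series
$h=I+\lambda^{-1}h_1+\cdots$ such that
\[
 L=hL'h^{-1},\qquad [L',K]=0,\qquad
 L'=K+\lambda^{-1}\mu'+O(\lambda^{-2}).
\]
On the eigenspaces of $K$, the blocks of $L'$ have the form
$c_iI+\lambda^{-1}Y_i$ with $c_i\in\hc$. The $Y_i$ are isospectral and
regular at $w$, and the $Y_i(w)$ are the blocks of $\mu'$. By
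Lemma~\ref{lemma:beta},
\[
 \beta(L)=\lambda^{-1}\sum_i\beta(Y_i)
 +\lambda^{-1}\dd\tr(K\,\dd h_1)+O(\lambda^{-2}).
\]
The second term is zero, and $\beta(Y_i)(w)=0$ by (\ref{eq:eval}). So there
is no residue at $w$. The sum of the $e_w$ over any $a$ is the degree of
the covering. Therefore the residue theorem gives
\begin{equation}\label{eq:sum}
 \sum_a\beta(X_a)=0.
\end{equation}

For $a=\zeta^j\lambda_\sigma$, write $X_a=AB$, where $A$ has the columns
$g\Phi_\sigma$ with $\omega(g)=\zeta^j$, and $B=|G_0|^{-1}A^TW$. The
entries of $|G_0|BA$ have the form
\[
 \Phi_\sigma^TWg\Phi_\sigma=\tfrac12\Phi_\sigma^TW(g-g^{-1})\Phi_\sigma
 \qquad(g\in G_1).
\]
These belong to $\fs$, because the $\lambda_\sigma$ are distinct. So $BA$
is constant on $Z$, and Lemma~\ref{lemma:beta}(iv) gives
$\beta(X_a)=m^{-1}\dd\Phi_\sigma^T\wedge W\dd\Phi_\sigma$. Now
(\ref{eq:sum}) is the assertion.
\end{proof}

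Let $J:\hc^{2n\times r}\to\fs^*$ be the moment map, $J(\Psi)(q)=q(\Psi)$.
Let $Q_j$ be real homogeneous generators of the invariants in $S(\fs)$. We
use the following result on the argument shift method \cite{MF}, proved by
Vinberg and Yakimova \cite[Theorem~2 and Section~3]{VYak}. Let
$Y\subset\fs^*$ be an irreducible closed union of coadjoint orbits, and let
$2\delta$ be the largest dimension of these orbits. Then, for all $\xi$ in
a non-empty Zariski open subset of $\fs^*$, the functions
$y\mapsto Q_j(y+v\xi)$, $v\in\hc$, include $\dim Y-\delta$ functions which
are algebraically independent on $Y$. We take $Y$ to be the closure of the
image of $J$, and choose a real $\xi$ in this open set.

\begin{theorem}\label{thm:diag}
Let $K\in\cD_1$ be diagonalizable and $\Lambda$ generic. Among the real
polynomials
\[
 P_i(L(u)),\qquad Q_j(J+v\xi)\qquad
 (u,v\in\hr\setminus\{0\},\ u\text{ admissible})
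\]
there are $nr$ algebraically independent ones. All these polynomials are
the classical limits of commuting real elements $\hat P_i(u)$,
$\hat Q_j(v)$ of $\cW_N$, where $N=2nr(2nr+1)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma:T} to $\fs$ with $m=1$. The map
\[
 \pi'(f)=\hbar^{-1}\Bigl(f(0)-\lim_{\lambda\to\infty}
 \lambda\,\xi(f(\lambda))\Bigr)
\]
is a homomorphism into $\cW[\hbar^{-1}]$, and it sends $\tau_vf_q$ to
$(q+v\xi(q))/\hbar$ for $q\in\fs$. As in Theorem~\ref{thm:comm}, the
elements $\hat Q_j(v)=\hbar^{\deg Q_j}\pi'(\tau_vT_{Q_j})$ are real,
commute with each other, and have the classical limits $Q_j(J+v\xi)$. They
are polynomials in $\hbar$ and the elements of $\fs$, so they commute with
the $\hat P_i(u)$ by (\ref{eq:scomm}). The degrees of the basic invariants
of a reductive Lie algebra do not exceed its dimension. Both $\dim\fh$ and
$\dim\fs$ are at most $N/2$, which gives the bound on the degrees.

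At a generic point, let $V_P$, $V_Q$ and $V_\fs$ be the spans of the
differentials of the $P_i(L(u))$, of the $Q_j(J+v\xi)$ and of $\fs$.
Orthogonality will refer to the Poisson form on the cotangent space. The
space $V_\fs$ has dimension $\dim Y$, and the form has rank $2\delta$ on
it. Hence $V_Q$, which is isotropic of dimension $\dim Y-\delta$, is
maximal isotropic in $V_\fs$. The space $V_P$ is orthogonal to
$V_P+V_\fs$. So if $\alpha+\alpha'$, with $\alpha\in V_P$ and
$\alpha'\in V_\fs$, is orthogonal to $V_Q$, then $\alpha'\in V_Q$. Thus
$V_P+V_Q$ is maximal isotropic in $V_P+V_\fs$.

The annihilator of $V_P+V_\fs$ is the tangent space of a common level set,
and it is isotropic by Lemma~\ref{lemma:iso}. So $V_P+V_\fs$ is
coisotropic. A maximal isotropic subspace of a coisotropic space is
Lagrangian, and therefore $\dim(V_P+V_Q)=nr$.
\end{proof}

\begin{remark}
If $V_P$ is Lagrangian, then $V_\fs\subset V_P^\perp=V_P$ and $\fs$ is
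Abelian. So when $\fs$ is not Abelian, the spectral invariants alone, which
are the integrals used in \cite{Zhou}, cannot be sufficient.
\end{remark}

\section{Integrability for general $K$}\label{sect:general}

Independence of a given set of integrals can be lost in a limit, whereas
the dimension of a linear space is kept. For this reason we use the
following notion. A \emph{commuting family of growth $d$} in $\cW$ is a
chain $\cA_1\subset\cA_2\subset\cdots$ of real subspaces
$\cA_k\subset\cW_k$, such that all their elements commute with each other
and
\[
 \dim\cA_k\ge ck^d\qquad(k\ge1)
\]
for some constant $c>0$. We write $\cA$ for the union of the $\cA_k$. The
first lemma is the usual limit construction \cite{Vinberg,Rybnikov}, and
the second is in the spirit of Ziglin's lemma \cite{Ziglin}.

\begin{lemma}\label{lemma:limit}
Let $\cA^{(i)}$ $(i=1,2,\dots)$ be commuting families of growth $d$ with
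the same constant $c$. Then there is a commuting family $\cA$ of growth $d$
such that, for each $k$, $\cA_k$ contains the limit of every convergent
sequence $A^{(i)}\in\cA^{(i)}_k$.
\end{lemma}

\begin{proof}
By compactness and a diagonal argument, there is a subsequence along which,
for every $k$, $\cA_k^{(i)}$ eventually has constant dimension and
converges in a Grassmannian of $\cW_k$. Let $\cA_k$ be the limit.
Inclusion, reality and commutativity are closed conditions.
\end{proof}

\begin{lemma}\label{lemma:extract}
Let $\cA$ be a commuting family of growth $d+1$. Then there are $d$ real
elements of $\cW$ which commute with each other and with $\cA$, and whose
classical limits are algebraically independent.
\end{lemma}

\begin{proof}
Write a non-zero real element of $\cA$ as $\hbar^jA$, where $A\in\cW$ has a
non-zero classical limit. Let $\alpha\in\mathbb Z^{2nr}$ be the
lexicographically largest exponent in this limit. By Gaussian elimination,
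the real elements of $\cA_k$ give exactly $\dim\cA_k$ different pairs
$(j,\alpha)$. All the entries of these pairs lie between $0$ and $k$.

Suppose that all the $\alpha$, for all $k$, lie in a linear subspace of
dimension $d-1$. Then they are determined by $d-1$ fixed coordinates, so
$\dim\cA_k\le(k+1)^d$. This is false for large $k$. Hence there are $d$
elements $A$ with linearly independent exponents $\alpha$. Different
monomials in their classical limits have different leading exponents, so
these limits are algebraically independent. Division by powers of $\hbar$
does not affect commutativity.
\end{proof}

\begin{lemma}\label{lemma:cancel}
Let $\cW'$ be obtained from $\cW$ by adding real generators $y,\eta$ of
degree one which commute with $\cW$ and satisfy $[y,\eta]=\hbar$. If $\cA$
is a commuting family of growth $d+1$ in $\cW'$, then $\cW$ has a commuting
family of growth $d$ which contains $\cA\cap\cW$.
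\end{lemma}

\begin{proof}
Consider the three one-parameter groups of automorphisms
\[
 y\mapsto y+s;\qquad \eta\mapsto\eta+s;\qquad
 (y,\eta)\mapsto(sy,s^{-1}\eta).
\]
They fix $\cW$ pointwise and preserve each $\cW'_k$. If $\gamma_s$ is one
of them, the Pl\"ucker coordinates of $\gamma_s\cA_k$ are Laurent
polynomials in $s$. So $\gamma_s\cA_k$ has a limit as $s\to+\infty$, and
the limit is invariant under the group. These limits form a commuting
family with the same dimensions, which still contains $\cA\cap\cW$.

Take the limits for the three groups in the order given. Each group
normalizes the preceding ones, so the invariance already obtained is kept.
(This is the argument of Borel's fixed point theorem.) We may therefore
assume that every $\cA_k$ is stable under $\partial_y$ and $\partial_\eta$,
and is graded by $\deg_y-\deg_\eta$. Here the elements of $\cW'$ are
written as polynomials in $y,\eta$ with coefficients in $\cW$.

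Suppose that some element of $\cA$ depends on $\eta$. Then so does a
homogeneous one, which has the form
\[
 b\,y^i\eta^j+b_1y^{i-1}\eta^{j-1}+b_2y^{i-2}\eta^{j-2}+\cdots,
 \qquad b\ne0,\quad j\ge1.
\]
Applying $\partial_y^i\partial_\eta^{j-1}$ gives $b\eta\in\cA$, and
applying $\partial_\eta$ once more gives $b\in\cA$. Similarly, if some
element depends on $y$, then $b'y\in\cA$ and $b'\in\cA$ for some non-zero
$b'\in\cW$. If both happen, then $b$ and $b'$ commute and
\[
 0=[b'y,b\eta]=\hbar\,b'b.
\]
This is impossible, since $\cW$ has no zero divisors.

So one of the two variables, say $\eta$, does not occur in $\cA$. The
operator $\partial_y$ on $\cA_k$ then has the kernel $\cA_k\cap\cW$, and
$\partial_y^{k+1}=0$. Consequently
\[
 \dim(\cA_k\cap\cW)\ge\frac{\dim\cA_k}{k+1}\ge\frac c2k^d,
\]
and the spaces $\cA_k\cap\cW$ form the required family.
\end{proof}

We can now prove the main result.

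\begin{theorem}\label{thm:main}
Let $G_0$ and $\omega$ satisfy (\ref{eq:real}). Let $K$ be any element of
$\cD_1$, and let $\Lambda$ be any real matrix with $\Lambda E$ symmetric.
Then there are real operators $\hat I_1,\dots,\hat I_{nr}\in\cW$ such that
\[
 [\hat I_a,\hat I_b]=0,\qquad[\hat I_a,\hat P_i(u)]=0
\]
for all $a,b,i$ and all admissible $u$, and whose classical limits
$I_1,\dots,I_{nr}$ are algebraically independent real polynomials.
\end{theorem}

\begin{proof}
The matrix $KW^{-1}$ is real and symmetric. So, with
$s=\operatorname{rank}K$, there are real vectors $v_j$ and signs $e_j=\pm1$
such that
\begin{equation}\label{eq:Ksum}
 K=-\sum_{j=1}^s\frac{e_j}j\,v_jv_j^TW.
\end{equation}
Add $s$ columns $\Phi_{r+1},\dots,\Phi_{r+s}$ to $\Psi$. Put $r'=r+s$, and
let $\cW'$ be the algebra of operators of the enlarged phase space, with
$E'=E\oplus\diag(e_1,\dots,e_s)$. Consider there the Lax matrix
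(\ref{eq:L}) with leading matrix $0$ and with
\[
 \Lambda'_\eps=\Lambda_\eps\oplus\eps^{-2}\diag(1,\dots,s),\qquad
 \Lambda_\eps=(1-\eps)\Lambda+\eps\diag(1,\dots,r).
\]
Clearly $\Lambda'_\eps E'$ is symmetric. The determinant and the
discriminant of $\Lambda_\eps^m$ are polynomials in $\eps$ which do not
vanish at $\eps=1$. Also, the eigenvalues of $\Lambda_\eps$ stay bounded as
$\eps\to0$. Hence $\Lambda'_\eps$ is generic for all small $\eps>0$.

Let $\hat P_i^\eps(u)$ and $\hat Q_j^\eps(v)$ be the operators given by
Theorem~\ref{thm:diag} for this system, and let $\cA^\eps$ be the
commutative algebra generated by them and $\hbar$. Among the generators
there are $nr'$ elements of $\cW'_{N}$, $N=2nr'(2nr'+1)$, with
algebraically independent classical limits. The monomials in these elements
and $\hbar$ are linearly independent: divide a relation by its lowest power
of $\hbar$ and put $\hbar=0$. Therefore
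\[
 \dim(\cA^\eps\cap\cW'_k)\ge\binom{\lfloor k/N\rfloor+nr'+1}{nr'+1}
 \ge\frac{(k/N)^{nr'+1}}{(nr'+1)!}.
\]
So $\cA^\eps$ gives a commuting family of growth $nr'+1$, with a constant
independent of $\eps$.

Let $\gamma_\eps$ be the automorphism of $\cW'$ defined by the real
translation $\Phi_{r+j}\mapsto\Phi_{r+j}+\eps^{-1}v_j$ $(j=1,\dots,s)$. The
family $\gamma_\eps\cA^\eps$ satisfies the same bound. Fix $u$ admissible
for $\Lambda$. It is also admissible for $\Lambda'_\eps$ when $\eps$ is
small. Let $f\in\fn_u$, and write $f=f_1\lambda^{-1}+O(\lambda^{-2})$. For
the enlarged system, $\rho(f)$ is the quadratic function $q_f^\eps$. The
first $r$ columns contribute to $\gamma_\eps q_f^\eps$ a term which tends
to $q_f$. The added columns contribute
\[
 \frac12\sum_{j=1}^se_j(\Phi_{r+j}+\eps^{-1}v_j)^TWf(j\eps^{-2})
 (\Phi_{r+j}+\eps^{-1}v_j).
\]
By (\ref{eq:Ksum}), as $\eps\to0$ this tends to
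\[
 \frac12\sum_{j=1}^s\frac{e_j}j\,v_j^TWf_1v_j=-\frac12\tr(Kf_1).
\]
Thus $\gamma_\eps q_f^\eps$ converges to the function $\rho(f)$ of the
original system, which does not involve the added columns. The elements
$T_{P_i}$ depend only on $\fh$ and $\vartheta$. So (\ref{eq:Phat}) gives
\[
 \gamma_\eps\hat P_i^\eps(u)\longrightarrow\hat P_i(u)
 \qquad\text{in }\cW'_{2k_i}.
\]

Apply Lemma~\ref{lemma:limit} along a sequence $\eps\to0$. We obtain a
commuting family of growth $nr'+1$ in $\cW'$ which contains $\hat P_i(u)$
for all real admissible $u$, and hence by rationality for all admissible
$u$. The added columns consist of $ns$ real Darboux pairs. Applying
Lemma~\ref{lemma:cancel} $ns$ times gives a commuting family of growth
$nr+1$ in $\cW$ which still contains all the $\hat P_i(u)$. Now
Lemma~\ref{lemma:extract} gives $\hat I_1,\dots,\hat I_{nr}$.
\end{proof}

\begin{cor}\label{cor:main}
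For all $G_0$, $\omega$, $K$ and $\Lambda$ as in Theorem~\ref{thm:main},
every real spectral invariant $H$ defines a Liouville integrable system on
$\hr^{2n\times r}$. In particular this holds for (\ref{eq:ODE}). The same
polynomial integrals $I_1,\dots,I_{nr}$ serve for all $H$, and $H$ is the
classical limit of an operator which commutes with
$\hat I_1,\dots,\hat I_{nr}$.
\end{cor}

\begin{proof}
$H$ is a polynomial in finitely many $P_i(L(u))$. The same polynomial in
the $\hat P_i(u)$ is the required operator. Taking classical limits gives
$\{H,I_a\}=\{I_a,I_b\}=0$. Algebraically independent real polynomials are
functionally independent on a dense open set.
\end{proof}

\begin{remark}
Outside the case of Theorem~\ref{thm:diag}, the additional integrals are
obtained by limits, and we give no closed formula for them. Quantum
integrability is meant here in the algebraic sense of
Theorem~\ref{thm:main}. Self-adjointness and spectra are not considered.
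\end{remark}

\section{Some examples}\label{sect:egs}

In the first two examples, $E=I$, $\Lambda$ is any real symmetric matrix,
and
\[
 W=\begin{pmatrix}0&-I\\I&0\end{pmatrix},\qquad
 \Psi=\begin{pmatrix}\Psi_1\\\Psi_2\end{pmatrix},
\]
where $\Psi_1$ and $\Psi_2$ are canonically conjugate $n\times r$ matrices.

\subsection{Matrix AKNS system}

Let $G_0=\{I\}$ and $K=\diag(I,-I)$. Since $K^3=K$, the independence
condition of \cite{Zhou} fails for $n\ge2$. Take
$P(X)=\tr(\frac34X^2-\frac18X^4)$ and $p=1$. Then Theorem~\ref{thm:Ham}
gives the constraint
\[
 U(\lambda)=\lambda K+
 \begin{pmatrix}0&-\Psi_1\Psi_1^T\\\Psi_2\Psi_2^T&0\end{pmatrix}.
\]
Up to an additive constant, the Hamiltonian function is
\[
 H=\tr(\Psi_1\Lambda\Psi_2^T)-\tfrac12\tr(\Psi_1\Psi_1^T\Psi_2\Psi_2^T).
\]
For generic $\Lambda$, the algebra $\fs\cong\mathfrak{gl}(n)$ is spanned by
the entries of $\Psi_1\Psi_2^T$. By Theorem~\ref{thm:diag}, a complete set
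of integrals can be chosen from $\tr L(u)^{2k}$ and
$\tr(\Psi_1\Psi_2^T+v\xi)^k$ $(k=1,\dots,n)$, where $\xi$ is a generic real
$n\times n$ matrix. By Corollary~\ref{cor:main}, classical and quantum
integrability persist for every $\Lambda$.

\subsection{A cyclic symmetry with nilpotent leading matrix}

Let $m\ge3$, and let $G_0$ be generated by
$\Omega=\diag(e^{\pi i/m}I,e^{-\pi i/m}I)$ with $\omega(\Omega)=\zeta$.
Then $\cD_1$ consists of the matrices
$K=\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$ with $B$ real
and symmetric. All of them are nilpotent, so the theorem of \cite{Zhou}
applies to none of them. With $\Delta=(\lambda^m-\Lambda^m)^{-1}$,
\[
 L(\lambda)=\begin{pmatrix}
 \lambda^{m-1}\Psi_1\Delta\Psi_2^T&B-\Psi_1\Lambda^{m-1}\Delta\Psi_1^T\\
 \lambda^{m-2}\Psi_2\Lambda\Delta\Psi_2^T&-\lambda^{m-1}\Psi_2\Delta\Psi_1^T
 \end{pmatrix}.
\]
For $P(X)=\frac12\tr X^2$ and $p=1$ we get
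\[
 H=\tfrac12\tr\bigl((\Psi_1\Psi_2^T)^2\bigr)
 +\tfrac12\tr(B\Psi_2\Lambda\Psi_2^T),
\]
and (\ref{eq:ODE}) becomes
\[
 \Psi_{1,x}=\Psi_1\Psi_2^T\Psi_1+B\Psi_2\Lambda,\qquad
 \Psi_{2,x}=-\Psi_2\Psi_1^T\Psi_2.
\]
By Corollary~\ref{cor:main}, this system is classically and quantum
integrable for all $n$ and $r$, all symmetric $\Lambda$, and all symmetric
$B$ of any rank and signature.

\subsection{Two dimensional hyperbolic $C_n^{(1)}$ Toda equation}

In \cite[Section~7]{Zhou}, the two parts of the Lax pair of this equation
are reduced to Hamiltonian systems. Up to constant factors, their
Hamiltonian functions are
\[
 H^x=\res\lambda\tr L(\lambda)^2,\qquad
 H^t=\Bigl(\frac1{2n}\tr L(0)^{2n}\Bigr)^{1/2n}.
\]
For invertible $\Lambda$, both $H^x$ and $(H^t)^{2n}$ are spectral
invariants. Hence the two flows have a common complete set of polynomial
integrals on the domain $\tr L(0)^{2n}>0$, also when some of the
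$\lambda_\sigma^2$ coincide. Moreover, $H^x$ and $(H^t)^{2n}$ are the
classical limits of commuting differential operators which belong to one
quantum integrable system.

\end{document}
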